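# When Do Large Course Markets Clear Exactly?

Claude

*Autonomous unpublished manuscript*

## Abstract

Budish's approximate competitive equilibrium from equal incomes (A-CEEI) allocates course seats using artificial money and almost equal budgets. Its market-clearing error is unavoidable in the worst case. On real data, however, heuristics reach much smaller errors, and recently zero error. Othman, Papadimitriou and Rubinstein asked which features of an instance make such performance possible.

We address the existence side of this question. We prove that a market clears *exactly*, with arbitrarily small budget inequality, as soon as it contains enough students of certain simple additive types. The number required is independent of the size of the market, and the capacities and all other preferences are arbitrary.

Consequently, with $m$ courses and schedules of at most $k$ courses, $O_k(m^{k+3})$ random students make an adversarial market clear with high probability, while $\Omega_k(m^k)$ are necessary. We also obtain a mechanism that is always feasible and Pareto efficient, is strategyproof in the large, and is envy-free up to one course except with exponentially small probability.

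## 1 Introduction

A university has $m$ courses with limited seats and $n$ students, each of whom takes at most $k$ courses. It gives every student between $1$ and $1+\beta$ tokens, posts a price for each course, and lets everyone buy her favorite affordable schedule. Can it choose prices and budgets so that no course overflows and every course with a positive price is full? Does it help that $n$ is large? What if some courses are useful only in combination?

Such an equilibrium is Pareto efficient and, for small $\beta$, envy-free up to one course. Budish [5] proved that an approximate version always exists, with Euclidean clearing error at most $\sqrt{km/2}$, and his mechanism is used in practice [6]. But the error must be removed before students can enroll. The repair stages originally used for this are not known to preserve the fairness and incentive guarantees [7].

Othman, Papadimitriou and Rubinstein [10] showed that finding better approximations is NP-hard. They observed that heuristics often find them anyway, and asked which characteristics of practical instances are responsible. The gap has since widened: Budish, Gao, Othman, Rubinstein and Zhang [7] reached zero error on every instance they encountered, although such a solution need not exist. This leaves the following question.

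> *Beyond the worst case, when does an exact equilibrium with almost equal budgets exist?*

Size alone does not suffice.

**Example 1.** Three courses each have an odd number $Q$ of seats. For each pair of courses, more than $Q$ students want that pair and nothing else. If $\beta\le 1/4$, all three prices must be positive in an exact equilibrium (Appendix B.3 gives the argument). Hence all $3Q$ seats are filled. Seats are taken two at a time, so this is impossible, however large $Q$ is.

**The Model.** We use a semi-random model in the tradition of [4]. An adversary chooses the capacities and all preferences. Then each student independently becomes *noisy* with probability $\delta$, and a noisy student's preferences are replaced by random additive ones. The other students may have any complementarities and scheduling constraints.

**Our Contributions.** We give a deterministic sufficient condition for exact clearing (Theorem 1) and show that a little noise produces it.

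**Main result (informal).** *For fixed $k$, an adversarial market with $C_km^{k+3}$ noisy students has, with high probability, an exact equilibrium for every $\beta>0$. The exponent cannot be lowered below $k$.*

The formal statements are Theorems 2 and 3, in which noisy students list a few acceptable courses. Theorem 4 covers noisy students who value every course, provided that there are spare seats. Theorem 5 gives the mechanism. To our knowledge, these are the first guarantees of exact clearing for finite markets with many students and general complementarities.

| Result | Preferences | Condition | Clearing error |
|---|---|---|---|
| Budish [5] | arbitrary | none | at most $\sqrt{km/2}$ |
| Nguyen, Teytelboym, Vardi [9] | arbitrary | none | bounded for each course |
| Babaioff, Nisan, Talgam-Cohen [2] | additive | two agents | $0$ |
| **Theorem 2** | arbitrary, with short-list noise | $\delta n\ge C_km^{k+3}$ | $0$ with high probability |
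| **Theorem 4** | arbitrary, with full-list noise | $\delta n\ge C_km^{2k+3}$, spare seats | $0$ with high probability |

**Technical Innovations.** We clear the market in expectation under random budgets, round, and repair the rounding error by changing the budgets of simple students. The difficulty is that their budgets affect the fixed point, which may leave them no room to move. We handle this in two ways.

First, the fixed point itself selects a small team of these students and gives them a wider range of budgets. A single schedule priced within the ordinary budget range then lets us correct *every* course.

Second, if no such schedule exists, demand is constant on a polytope of prices. We move to an extreme point of that polytope at which each course can be corrected in the direction it needs.

### 1.1 Related Work and Discussions

**Approximate clearing.** Smoothing demand by perturbing budgets goes back to [5]. Nguyen, Teytelboym and Vardi [9] develop equilibria from random incomes and implement them as lotteries over nearly feasible allocations. Our first step is a variant of their equilibrium, and we round it with the Shapley–Folkman lemma, as in [13]. Optimizing small budget changes to cancel the error is the heuristic of [7]. Setting aside a structure that later removes a small defect is the absorption idea from combinatorics [11].

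**Exact clearing.** Babaioff, Nisan and Talgam-Cohen [2] and Segal-Halevi [12] study generic budgets, with positive results for few agents or few items. Barman and Krishnamurthy [3] obtain integral equilibria for additive utilities, with budget changes that can be as large as the price of an item. Our budget changes are arbitrarily small.

**Incentives.** Azevedo and Budish [1] derive strategyproofness in the large from envy-freeness, and Theorem 5 adapts their argument. Echenique, Erlanson and Vakarova [8] give an exactly feasible, ex-ante efficient mechanism whose envy and manipulation gains vanish. Their mechanism takes the limiting economy as input, and its fairness concerns lotteries. Ours uses no such input and bounds envy in the realized allocation, though its efficiency and incentive guarantees are weaker.

## 2 Preliminaries

**Basic Setting.** Fix $2\le k<m$. Course $j\in[m]$ has an integer capacity $q_j\ge1$. A *schedule* is a set of at most $k$ courses. Each student has a strict order over schedules, and ranks those that she cannot take below $\emptyset$.

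For prices $p\in\mathbb R^m_{\ge0}$, let $p(x)=\sum_{j\in x}p_j$. The *demand* $D_i(p,b)$ of student $i$ is her favorite schedule with $p(x)\le b$. The *load* of a course is the number of students who demand it.

**Definition 1 (Exact equilibrium).** An *exact $\beta$-CEEI* consists of prices $p\ge0$ and budgets $b_i\in[1,1+\beta]$ such that each course $j$ has load at most $q_j$, with equality if $p_j>0$.

We recall two standard consequences [5].

- *The allocation is Pareto efficient.* In a Pareto improvement, each student whose schedule changes receives one that she could not afford. The total price would then exceed $p\cdot q$.
- *If $\beta\le1/k$, it is envy-free up to one course (EF1).* Removing the most expensive course from anyone's schedule leaves a price of at most $(1-1/k)(1+\beta)\le1$, which everyone can afford.

**Definition 2 (Noise).** We consider two distributions for noisy students.

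- **Short lists.** Choose a size uniformly from $\{1,\dots,k+1\}$, a uniformly random list of courses of that size, and a *cap* uniformly from $\{1,\dots,k\}$. Listed courses get independent uniform values in $[0,1]$. Subsets of the list whose size is at most the cap are ranked by total value. All other schedules are ranked below $\emptyset$.
- **Full lists.** All $m$ courses get independent uniform values in $[0,1]$, and all schedules are ranked by total value.

## 3 Rich Markets and the Main Technical Theorem

We use two kinds of students for repairs. Their definitions involve a set $F$ of free courses with spare seats, which is needed only for full lists. On a first reading, take $F=\emptyset$.

**Definition 3 (Droppers and switchers).** Let $x$ be a schedule and $j$ a course, with $F$, $x$ and $\{j\}$ pairwise disjoint. The conditions below must hold for all budgets and all prices that vanish on $F$. Write $D$ for the student's demand with the courses of $F$ deleted.

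- Let $|x|<k$. She is an *$(x,j)$-dropper* if the following holds whenever $x$ is affordable: $D=x\cup\{j\}$ if that schedule is affordable, and $D=x$ otherwise.
- Let $0\le r<|x|$. She is an *$(x,j,r)$-switcher* if the following holds whenever the largest $y\subsetneq x$ with $y\cup\{j\}$ affordable has size $r$: $D=x$ if $x$ is affordable, and otherwise $D=y\cup\{j\}$ for some $y\subsetneq x$.

In both cases, $x$ is her *base*.

**Example 2.** Let $F=\emptyset$, and suppose that a student accepts only courses $1,2,3$, with values near $1,1,\frac12$. With cap $3$, she is a $(\{1,2\},3)$-dropper. With cap $2$, she is a $(\{1,2\},3,1)$-switcher, who uses course $3$ as a backup.

Put
$$K=108k^2m^2,\qquad T=2^k(k+1)mK,\qquad S=(m+2)T,$$
and let $Z=\{z\in\mathbb R^m_{\ge0}:\sum_jz_j\le kn\}$. Call $F$ *spare for* $z\in Z$ if $z_f\le q_f-S$ for all $f\in F$.

**Definition 4 (Rich markets).** A market is *rich* if there is a family $\mathcal F$ of sets of courses with the following properties.

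1. For every $z\in Z$, some $F\in\mathcal F$ is spare for $z$.
2. For every $F\in\mathcal F$ and all $x,j,r$ allowed in Definition 3, there is a group of $T$ $(x,j)$-droppers and a group of $K$ $(x,j,r)$-switchers relative to $F$. All these groups are pairwise disjoint.

For $\mathcal F=\{\emptyset\}$, the first condition is vacuous and the capacities play no role.

**Why two kinds of students?** A dropper can correct course $j$ only if some schedule containing $j$ costs about $1$. Suppose that one course costs $1+\beta/2$ and several others cost $0.4$. Students who cannot afford the first course fall back on the cheap ones, so rounding their choices creates errors there. No schedule containing a cheap course costs about $1$, so droppers cannot remove these errors. Switchers transfer them to the first course, where droppers can.

**Theorem 1 (Exact clearing of rich markets).** *A rich market has an exact $\beta$-CEEI for every $0<\beta\le1$. Moreover, given any intervals $I_1,\dots,I_n\subseteq[1+\beta/3,\,1+2\beta/3]$ of positive length, the equilibrium can be chosen so that $b_i\in I_i$ for all but at most $S$ students.*

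The proof is in Appendix A.

**Remarks on the scope of Theorem 1.** The numbers $K,T,S$ do not depend on $n$, $q$ or $\beta$. With $\mathcal F=\{\emptyset\}$, a rich market stays rich after any students are added and any capacities are changed. The intervals $I_i$ may be arbitrarily short, so almost all budgets can be essentially fixed in advance by a lottery.

**Remarks on the limitations of Theorem 1.** Richness is sufficient but not necessary, and our bounds far exceed real enrollments. We therefore do not claim that the data sets of [7] are rich. The proof uses a fixed point and does not explain the running time of heuristics.

## 4 Exact Clearing in Semi-Random Markets

Throughout, $C_k$ denotes a sufficiently large constant depending only on $k$. The proofs are in Appendix B.

### 4.1 Short Lists

**Theorem 2 (Exact clearing: short lists).** *Suppose that $\delta n\ge C_km^{k+3}$. With probability at least $1-\exp(-\delta n/(C_km^{k+1}))$, the market with short-list noise has an exact $\beta$-CEEI for every $\beta>0$. This holds even if the adversary chooses the capacities and the other students' preferences after seeing the noise.*

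For fixed $m$ and $\delta$, the failure probability is exponentially small in $n$. The next theorem shows that the required amount of noise is optimal up to a factor $O_k(m^3)$.

**Theorem 3 (Lower bound).** *Suppose that $m,n\ge C_k$, $\delta\le1/4$ and $\delta n\le m^k/C_k$. The adversary can choose a market in advance such that, after short-list noise, an exact $\frac1{2k}$-CEEI exists with probability at most $0.6$.*

### 4.2 Full Lists

A student who values every course replaces a lost course whenever she can. Courses with spare seats can absorb these replacements.

**Theorem 4 (Exact clearing: full lists).** *Suppose that $\delta n\ge C_km^{2k+3}$ and that the $m-k+1$ smallest capacities sum to at least $kn+C_km^5$. With probability at least $1-\exp(-\delta n/(C_km^{2k+1}))$, the market with full-list noise has an exact $\beta$-CEEI for every $\beta>0$.*

The case $\delta=1$ is the model of independent uniform values. Individual courses may still be arbitrarily scarce.

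### 4.3 A Mechanism

Fix $m$, $k$ and $0<\beta\le1/k$. Let the allowed reports be any set of strict orders that includes those produced by short-list noise. Let $\pi$ be a distribution with full support on this set.

**Theorem 5 (Feasibility, fairness and incentives).** *There is an anonymous randomized mechanism, independent of $\pi$, with the following properties for all capacities.*

1. *Its outcome is always feasible and Pareto efficient for the reports.*
2. *If the reports are i.i.d. from $\pi$, its outcome is an exact $\beta$-CEEI, and hence EF1, with probability $1-e^{-\Omega(n)}$.*
3. *If the other reports are i.i.d. from $\pi$, a student with utilities in $[0,1]$ gains $O(n^{-1/2})$ in expectation by misreporting.*

*The implied constants depend only on $m$, $k$ and $\pi$.*

## 5 Future Work

Three questions remain. First, what is the true exponent between $k$ and $k+3$, and can independent preferences clear with a number of students nearly linear in $m$? Second, can the spare-seat assumption be removed from Theorem 4, and can noisy students be allowed timetable conflicts? Third, under which conditions can exact equilibria be found in polynomial time?

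## Appendix A: Proof of Theorem 1

### A.1 Proof Sketch

Let $W=[1+\beta/3,\,1+2\beta/3]$. Step 1 finds prices that clear the market in expectation. Step 2 finishes the proof if no schedule has its price in the interior of $W$. Otherwise, Step 3 finds a group that controls each course, and Step 4 rounds and repairs.

Besides the theorems of Kakutani and Carathéodory, we use the following result.

**Shapley–Folkman lemma** (see [13]). *If $A_1,\dots,A_n\subseteq\mathbb R^d$ and $a\in\sum_i\operatorname{conv}A_i$, then $a=\sum_ia_i$, where $a_i\in\operatorname{conv}A_i$ for all $i$ and $a_i\in A_i$ for all but at most $d$ indices.*

### A.2 Full Proof

#### Step 1. Clear the market in expectation.

Mark $K$ students in every group. For a schedule $w$ and $F\in\mathcal F$, the *team* $(w,F)$ consists of the marked students in the groups for $F$ whose base is a subset of $w$. There are at most $2^k(k+1)m$ such groups, so a team has at most $T$ members.

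Let $\mu_i^{w,F}$ be uniform on $[1,1+\beta]$ if $i$ is in this team, and uniform on $I_i$ otherwise. Let $L^{w,F}(p)\in Z$ be the expected load vector under these budgets. For any budget that is not the price of a schedule, demand is locally constant in $p$. Thus $L^{w,F}$ is continuous, by dominated convergence.

Call $(w,F)$ *valid* at $(p,z)\in[0,3]^m\times Z$ if $F$ is spare for $z$ and one of the following holds:

- $p(w)\in W$;
- $w=\emptyset$ and no schedule has its price in the interior of $W$.

Each pair is valid on a closed set, and some pair is valid at every point. Therefore the correspondence
$$(p,z)\ \longmapsto\ \Big(\operatorname*{arg\,max}_{p'\in[0,3]^m}p'\cdot(z-q)\Big)\times\operatorname{conv}\{L^{w,F}(p):(w,F)\text{ is valid at }(p,z)\}$$
has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $(p,z)$.

If $z_j>q_j$, then $p_j=3$. Nobody can afford $j$, so $z_j=0$, a contradiction. If $z_j<q_j$, then $p_j=0$. Hence
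$$z\le q,\qquad\text{and}\qquad z_j=q_j\ \text{ whenever }p_j>0.\tag{1}$$
In particular, $p$ vanishes on every set that is spare for $z$. By Carathéodory's theorem,
$$z=\sum_{s=0}^m\lambda_sL^{w_s,F_s}(p)\tag{2}$$
for valid pairs $(w_s,F_s)$ and weights $\lambda_s\ge0$ summing to $1$.

#### Step 2. The case in which no schedule has its price in the interior of $W$.

Choose each $b_i$ in the interior of $I_i$. All students can afford the same family $\mathcal A$ of schedules. Let $L$ be the resulting load vector. In each term of (2), students outside the team almost surely have these same demands. Thus
$$|L_j-z_j|\le T\quad\text{for all }j.\tag{3}$$

Let $O=\{j:L_j>q_j\}$ and $U=\{j:L_j<q_j\}$. Fix $F\in\mathcal F$ that is spare for $z$. By (3), $F\subseteq U$. Choose $\ell$ and $u$ with
$$1+\beta/3<\ell<\min_ib_i\le\max_ib_i<u<1+2\beta/3.$$

For a small $\eta>0$, consider the price vectors $p'\ge0$ satisfying
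$$p'(y)\le\ell\ \ (y\in\mathcal A),\qquad p'(y)\ge u\ \ (y\notin\mathcal A),$$
$$p'_j\ge p_j+\eta\ \ (j\in O),\qquad p'_j\le p_j\ \ (j\in U),\qquad p'_j=p_j\ \ (j\notin O\cup U).$$
This set is nonempty, because $p$ satisfies the first line strictly. It is bounded, because $\{j\}\in\mathcal A$ for every $j\in O$. Choose $p'$ in it maximizing
$$\sum_{j\in O}p'_j-\sum_{j\in U}p'_j.$$
Replacing $p$ by $p'$ changes no demand, and $p'$ vanishes on $F$. Two kinds of courses need repair.

*Suppose that $j\in O$.* Then $p'_j>0$. Since $p'_j$ cannot be increased, some schedule $y\ni j$ has $p'(y)=\ell$. Delete the courses of $F$ from $y$, which does not change its price. All $T$ students in the group of $(y\setminus\{j\},j)$-droppers hold $j$. Lowering the budget of one of them to $\max\{1,\ell-p'_j\}$ makes her drop $j$. By (1) and (3), at most $T$ such changes bring the load to $q_j$.

*Suppose that $j\in U$ and $p'_j>0$.* Then $p_j>0$, so $q_j-L_j\le T$ by (1) and (3). Since $p'_j$ cannot be decreased, some schedule $y\ni j$ has $p'(y)=u$. Again delete the courses of $F$ from $y$. The schedule $y\setminus\{j\}$ costs less than $u$, so it belongs to $\mathcal A$. Hence all $T$ students in the group of $(y\setminus\{j\},j)$-droppers hold their base without $j$. Raising the budget of one of them to $u$ makes her add $j$, so we can bring the load to $q_j$.

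Different courses use different groups, and a change made for $j$ affects only $j$ and $F$. At most $mT\le S$ budgets change. Each $f\in F$ ends with load at most $z_f+T+mT\le q_f$. This proves the theorem in this case.

#### Step 3. In the remaining case, find a group that controls each course.

Now every valid pair has $p(w)\in W$. Fix a pair $(w,F)$ in (2) with weight at least $1/(m+1)$, and put
$$\gamma=\frac{\beta}{3(k+1)},\qquad x=\{j\in w:p_j\ge\gamma\},\qquad P=p(x).$$
Some course $a\in w$ has $p_a\ge1/k\ge2\gamma$. Thus $a\in x$, and at most $k-1$ courses were removed from $w$. It follows that
$$[P-2\gamma,\,P+2\gamma]\subseteq[1,1+\beta].$$
Also $x\cap F=\emptyset$, since $p$ vanishes on $F$.

For each $j\notin F$, we choose a set $G_j$, consisting of the $K$ marked students of one group in the team $(w,F)$, and two sets of budgets $J_j^+,J_j^-\subseteq[1,1+\beta]$. Members of $G_j$ will hold $j$ at budgets in $J_j^+$ and lack it at budgets in $J_j^-$.

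**(a) Direct courses.** Call $j$ *direct* if $p_j\ge\gamma$ and there is $y\subseteq x\setminus\{j\}$ with $|y|<k$ such that $t=p(y)+p_j$ satisfies $|t-P|\le\gamma$. Every $j\in x$ is direct, using $y=x\setminus\{j\}$. Take the $(y,j)$-droppers, with
$$J_j^+=[t,t+\gamma],\qquad J_j^-=[t-\gamma,t).$$
Their base is affordable on both intervals, because $p_j\ge\gamma$.

If $j$ is not direct, the choice $y=\emptyset$ shows that $|p_j-P|>\gamma$. This leaves two cases.

**(b) Expensive courses.** Here $j$ is not direct and $p_j>P+\gamma$. By (1), $z_j=q_j\ge1$, so $p_j\le1+\beta$. Take the $(\emptyset,j)$-droppers, with
$$J_j^+=\{1+\beta\},\qquad J_j^-=[1,1+\gamma].$$

**(c) Indirect courses.** Here $j$ is not direct and $p_j<P-\gamma$. In particular, $j\notin x$. Let $r$ be the largest size of a set $y\subsetneq x$ with $p(y)+p_j<P-\gamma$. The empty set qualifies, so $r$ exists.

We claim that $p(y)+p_j>P+\gamma$ for every $y\subsetneq x$ with $|y|>r$. If $p_j\ge\gamma$, this follows from the maximality of $r$ and the fact that $j$ is not direct. If $p_j<\gamma$, then
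$$p(x\setminus\{a\})+p_j<P-2\gamma+\gamma=P-\gamma,$$
so $r=|x|-1$ and the claim is vacuous.

The condition in the definition of an $(x,j,r)$-switcher therefore holds at every budget in $[P-\gamma,P+\gamma]$. Take these switchers, with
$$J_j^+=[P-\gamma,P),\qquad J_j^-=[P,P+\gamma].$$

A *move for $j$* changes the budget of a member of $G_j$ from one of $J_j^+,J_j^-$ to the other. It changes the load of $j$ by exactly one, and every other load by at most one. In cases (a) and (b), only $j$ and $F$ are affected. In case (c), only $j$, $x$ and $F$ are affected. The sets $G_j$ are pairwise disjoint.

#### Step 4. Round and repair.

Let $\mu_i=\sum_s\lambda_s\mu_i^{w_s,F_s}$. By (2), these budgets give expected load $z$.

Call $(G_j,J_j^+)$ and $(G_j,J_j^-)$ *reserves*, omitting $(G_j,J_j^+)$ when $j$ is expensive. A student is in the reserve $(G,J)$ if she belongs to $G$ and her budget lies in $J$. There are at most $2m$ reserves. Each has an interval of length $\gamma$, so its expected size is at least
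$$\frac{K}{m+1}\cdot\frac\gamma\beta\ \ge\ \frac{K}{12km}=9km.$$

For a budget $b$, let $\phi_i(b)$ be the $0/1$ vector recording the courses in $D_i(p,b)$ and the reserves that contain $i$. It has at most $3m$ coordinates. Let $A_i$ be its set of values, where $b$ ranges over $[1,1+\beta]$ if $i$ is in one of the teams in (2), and over $I_i$ otherwise.

Apply the Shapley–Folkman lemma to $\sum_i\mathbb E_{\mu_i}\phi_i$. We obtain a set $E$ of at most $3m$ students and budgets $b_i$ for $i\notin E$ such that
$$\sum_i\mathbb E_{\mu_i}\phi_i=\sum_{i\notin E}\phi_i(b_i)+\sum_{i\in E}a_i,\qquad a_i\in\operatorname{conv}A_i.$$
Give the students in $E$ budget $1$, and let $L$ be the load vector. Then:

- $\|L-z\|_1\le2k|E|\le6km$;
- each reserve contains at least $9km-3m\ge6km$ students outside $E$;
- $L_j\le z_j$ for each expensive course $j$, because nobody in $E$ can afford it.

First repair the courses $j\notin x\cup F$. If $p_j>0$, bring the load to $q_j$. If $p_j=0$, reduce the load to $q_j$ when it is larger. By (1), this takes at most $|L_j-z_j|$ moves for $j$, all in one direction. Expensive courses need only additions, so the reserves suffice in every case. These moves do not disturb other courses outside $x\cup F$.

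Each $j\in x$ has $z_j=q_j$, and its load now differs from $q_j$ by at most $\|L-z\|_1\le6km$. It is direct and its reserves are untouched. We can therefore bring its load to $q_j$, affecting no other course outside $F$.

We have made at most $6km+6k^2m$ moves. Hence each $f\in F$ has load at most
$$z_f+12km+6k^2m\le z_f+S\le q_f.$$
The result is an exact $\beta$-CEEI. Only the students in $E$ and in the $m+1$ teams can have $b_i\notin I_i$, and there are at most $3m+(m+1)T\le S$ of them. ∎

## Appendix B: Proofs for Section 4

### B.1 Additive Droppers and Switchers

Put $\tau=1/(5k)$. Associate the following parameters with each group:
$$(\omega,c)=\begin{cases}(\tfrac12,\ |x|+1)&\text{for }(x,j)\text{-droppers},\\[2pt] (|x|-r-\tfrac12,\ |x|)&\text{for }(x,j,r)\text{-switchers}.\end{cases}$$
Give each course in $x$ the *nominal value* $1$, and give $j$ the nominal value $\omega$. Extend nominal values additively to sets.

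**Lemma 1.** *Suppose that a student's demand outside $F$ is the affordable set $y\subseteq x\cup\{j\}$ with $|y|\le c$ that maximizes a score within $1/5$ of its nominal value. Then she is a dropper or switcher of the corresponding kind.*

*Proof.* The score respects every nominal difference of at least $1/2$.

For a dropper, $x\cup\{j\}$ has nominal value $|x|+\frac12$ and $x$ has nominal value $|x|$. All other options have at most $|x|-\frac12$.

For a switcher, the options are the subsets of $x$ and the sets $y\cup\{j\}$ with $y\subsetneq x$. Under the condition in Definition 3, those with $|y|>r$ are unaffordable, and one with $|y|=r$ is affordable. The set $x$ has nominal value $|x|$, and the sets $y\cup\{j\}$ with $|y|=r$ have $|x|-\frac12$. All remaining options have at most $|x|-1$. ∎

### B.2 Proof of Theorem 2

Take $\mathcal F=\{\emptyset\}$. Assign a noisy student to a group if her list is $x\cup\{j\}$, her cap is $c$, and each of her values, multiplied by $k+1$, is within $\tau$ of its nominal value. By Lemma 1, she is of the required kind. These events are disjoint for different groups: the values identify $x$, $j$ and $\omega$, and the cap distinguishes droppers from switchers.

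For some $c_k>0$, each event has probability at least $c_km^{-(|x|+1)}$. Thus the expected group size is at least $c_k\delta n/m^k$ for droppers and $c_k\delta n/m^{k+1}$ for switchers. Since $T=O_k(m^3)$ and $K=O_k(m^2)$, these expectations exceed $2T$ and $2K$, respectively, when $C_k$ is large.

By the Chernoff bound, a given group is too small with probability at most $\exp(-c_k\delta n/(8m^{k+1}))$. There are at most $(k+1)m(m+1)^k$ groups, and $\delta n/m^{k+1}\ge C_km^2$. A union bound shows that the market is rich with the stated probability. This event depends only on the noisy students, and Theorem 1 completes the proof. ∎

### B.3 Proof of Theorem 3

**Step 1. The market.** Let $\beta=1/(2k)$ and $G=\{1,\dots,k+1\}$. Divide the students as evenly as possible into types $j\in G$. Type $j$ ranks $G\setminus\{j\}$ first and $\emptyset$ second. Courses outside $G$ have capacity $n+1$, and courses in $G$ have capacity $Q$.

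To choose $Q$, let $Y^*$ be the total number of seats in $G$ in the favorite schedules of the noisy students. Its distribution does not depend on $Q$. For large $n$, the interval $[n/(8k),\,n/(4k)]$ contains $k$ consecutive integers. Choose one of them with
$$\Pr[Y^*\equiv Q\!\!\pmod k]\le1/k.$$

With probability at least $0.9$, the following three events all hold.

1. More than $Q$ students of each type are not noisy. This follows from the Chernoff bound, since the expected number is at least $n/(2k)-1$.
2. No noisy student lists $k$ or more courses of $G$. This fails with probability at most $\delta n(k+1)^{k+1}/m^k$.
3. The lists of noisy students contain fewer than $Q/2$ entries from $G$ in total. By Markov's inequality, this fails with probability at most $16k(k+1)^2/m$.

Assume these events, and suppose that an exact $\beta$-CEEI exists. Courses outside $G$ are free. Let $N_j$ count the non-noisy students who buy $G\setminus\{j\}$, and let $Y_j$ be the noisy students' load on $j\in G$. Put $N=\sum_jN_j$ and $Y=\sum_jY_j<Q/2$. The load of $j$ is $N-N_j+Y_j$.

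**Step 2. All prices in $G$ are positive.** By event 1, each $G\setminus\{j\}$ costs more than $1$. Hence some course in $G$ costs more than $1/k$, and $p(G)>1+1/k$.

If $p_j=0$, then $G\setminus\{j\}$ is unaffordable, so $N_j=0$ and therefore $N\le Q$. Suppose that such a $j$ exists. Every priced course $i$ has $N-N_i+Y_i=Q$, which gives $N_i\le Y_i$. Every free course $i\in G$ has $N_i=0$. Thus $N\le Y$, and every load in $G$ is at most $2Y<Q$. This is impossible, since some price is positive.

**Step 3. A congruence.** All courses in $G$ are full. Summing their loads gives
$$kN+Y=(k+1)Q.\tag{4}$$
Consequently $N_j=N-Q+Y_j\ge(Q-Y)/k>0$, so each $G\setminus\{j\}$ has its price in $(1,1+\beta]$.

Any two prices in $G$ therefore differ by at most $\beta$, and each exceeds $1/k-\beta=\beta$. It follows that any $k-1$ courses of $G$ cost less than $1$. By event 2, every noisy student buys her favorite schedule, so $Y=Y^*$. Now (4) gives $Y^*\equiv Q\pmod k$.

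An equilibrium thus exists with probability at most $0.1+1/k\le0.6$. ∎

### B.4 Proof of Theorem 4

Let $\mathcal F$ consist of all sets of $k$ courses.

**Step 1. Spare sets.** Suppose that no member of $\mathcal F$ is spare for some $z\in Z$. Then at least $m-k+1$ courses satisfy $z_j>q_j-S$. Since $mS=O_k(m^5)$, the capacity assumption gives $\sum_jz_j>kn$, a contradiction.

**Step 2. Groups.** Fix a group for $F$ with parameters $(\omega,c)$. Let $F_1$ consist of the first $k-c$ courses of $F$, and let $F_0=F\setminus F_1$. Give the courses in $F_1$ nominal value $k+1$ and those in $F_0$ nominal value $0$.

Rescale each value $v$ of a noisy student to the number $\nu$ defined by
$$v=1-\frac1m+\frac{\nu+1}{(k+3)m}.$$
Assign her to the group if $\nu$ is within $\tau$ of the nominal value on $F\cup x\cup\{j\}$, and $\nu\le-1$ on all other courses. These events are disjoint for different groups. Each has probability at least
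$$\Big(\frac{2\tau}{(k+3)m}\Big)^{k+|x|+1}\Big(1-\frac1m\Big)^m\ \ge\ c_k\,m^{-(k+|x|+1)}$$
for some $c_k>0$.

Suppose that the courses in $F$ are free. Her demand has $k$ courses, since otherwise she could add one from $F$. It contains no course outside $F\cup x\cup\{j\}$, since she could exchange such a course for a missing member of $F$. It contains $F_1$, by another exchange.

Her demand therefore consists of $F_1$, a set $y\subseteq x\cup\{j\}$ with $|y|\le c$, and the best $c-|y|$ courses of $F_0$. Every such schedule costs $p(y)$ and has exactly $k$ courses, so rescaling preserves their order. Apart from the common contribution of $F_1$, its rescaled value is within $c\tau\le1/5$ of the nominal value of $y$. Lemma 1 applies.

**Step 3. Counting.** The expected group sizes are at least $c_k\delta n/m^{2k}$ for droppers and $c_k\delta n/m^{2k+1}$ for switchers. There are $O_k(m^{2k+1})$ groups. The Chernoff and union bounds of Appendix B.2 show that the market is rich with the stated probability. Apply Theorem 1. ∎

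### B.5 Proof of Theorem 5

**Step 1. The mechanism.** Fix disjoint closed intervals $I_1<\dots<I_n$ of positive length in $[1+\beta/3,\,1+2\beta/3]$. Rank the students uniformly at random, and assign $I_\rho$ to the student of rank $\rho$.

If the reported market is rich with $\mathcal F=\{\emptyset\}$, output an equilibrium from Theorem 1, selected by a fixed rule from the ranked list of reports. Otherwise, run serial dictatorship in rank order. Both outcomes are feasible and Pareto efficient, which proves part 1.

Call a histogram $h$ of reports *typical* if $h_t\ge n\pi_t/2$ for every report $t$. By Appendix B.2, each kind of dropper and switcher is an allowed report. Hence typical histograms give rich markets for large $n$. Part 2 follows from the Chernoff bound.

**Step 2. Envy at a typical histogram.** Fix a true order $t$, utilities in $[0,1]$ representing it, and another report $t'$. Let $U(h,s)$ be the expected utility, under these utilities, of a student who reports $s$ when the histogram is $h$. By anonymity, this is the expected average over all students who report $s$.

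Let $h$ be typical, and fix the ranking and the resulting prices. Let $V(\rho)$ be the highest utility affordable at the left endpoint of $I_\rho$, and put $V(n+1)=1$. The function $V$ is nondecreasing and takes values in $[0,1]$. With at most $S$ exceptions, a student of rank $\rho$ receives utility at least $V(\rho)$ if she reports $t$, and at most $V(\rho+1)$ if she reports $t'$.

Let $\Delta$ be the largest difference between the empirical distribution functions of the ranks in these two sets of students. By summation by parts, the average utility for $t'$ exceeds that for $t$ by at most $\Delta+O(S/n)$. Generate the ranks from independent uniform numbers. The Dvoretzky–Kiefer–Wolfowitz inequality then gives $\mathbb E\Delta=O(n^{-1/2})$. Therefore
$$U(h,t')\le U(h,t)+O(n^{-1/2}).\tag{5}$$

**Step 3. The effect on the histogram.** Let $M$ be the multinomial distribution of $n$ reports drawn from $\pi$. If one student reports $s$ and the others are drawn from $\pi$, then $h$ has probability $M(h)\,h_s/(n\pi_s)$. The total variation distance between the distributions for $s=t$ and $s=t'$ is thus
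$$\frac12\,\mathbb E_M\left|\frac{h_t}{n\pi_t}-\frac{h_{t'}}{n\pi_{t'}}\right|=O(n^{-1/2}).$$
Under both distributions, $h$ is typical with probability $1-e^{-\Omega(n)}$. Together with (5), this proves part 3. ∎
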